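\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[round]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{algo}{Algorithm}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\SOL}{SOL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{Distributed resource allocation without network information:\\ unavoidable sub-optimality and its sharp order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Singular perturbation yields resource allocation algorithms that converge on every strongly connected weight-balanced digraph without tuning, but only to a sub-optimal point. We prove that this loss cannot be avoided. Consider any smooth time-invariant protocol, of any order, in which identical agents share $p$ resources and broadcast $k$ real signals. If it is exact, initialization-free and exponentially convergent on one directed ring with at least $k+2$ agents, then it is unstable on all sufficiently long directed rings. We also find the best accuracy compatible with stability. For $k=Jp$ and a ratio $\chi$ of coupling gain to convergence rate, the optimal error on a ring of $N\ge k+2$ agents has order $\min\{1,N/\chi\}^J$. A $J$-stage projected singular perturbation attains this order, and it converges globally under local set constraints and coupled inequality constraints. Finally, exact protocols need $2p$ signals and a gain inversely proportional to the connectivity of the digraphs they are to serve.
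\end{abstract}

\noindent\emph{Key words:} Distributed optimization, resource allocation, weight-balanced graph, singular perturbation, fundamental limitation

\section{Introduction}

In distributed resource allocation, agents with private costs and constraints share common resources and talk only to their neighbors. Some algorithms for this task, such as the Laplacian-gradient dynamics of \citet{CC15}, conserve a network-wide sum, so that a wrong initial value or one corrupted message biases the result forever. Others are initialization-free: their limit allocation does not depend on the initial value of any internal state \citep{YHL16,YSA19}. The usual way to make such an algorithm exact is integral action, as in the proportional-integral (PI) estimator of \citet{FYL06}.

The direction of the links matters here. On undirected graphs, PI dynamics converge for all positive gains. \citet{GC14} showed that they can diverge on a weight-balanced digraph, and restored convergence with a gain that depends on the graph. Spectral information also enters the designs of \citet{CC16}, \citet{Kia17} and \citet{DLH18}. The negative results known to us concern prescribed linear structures. Besides the example just mentioned, consensus among agents with several integrators loses stability in certain growing networks, including directed rings \citep{TBS23}, and linear first-order methods of a standard form need two states \citep{SVL19}.

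A different route is to accept a small error. \citet{LZH18} used singular perturbation for this purpose, and \citet{LZCH19} extended the method to local set constraints and coupled inequalities. Their algorithm exchanges a single price vector, needs no spectral tuning, and has error $O(\eps)$ at gain $1/\eps$. In their experiments, an exact competitor diverged on some directed rings. This leaves a basic question open. Is the error a defect of one design, or must every algorithm that does not know its network make it? If it must, how small can the error be?

This paper answers both questions for smooth time-invariant protocols run by identical agents. The protocols may be nonlinear and of any order, and may use the local data in any way. The main difficulty is that they may contain arbitrary integrators, which do remove the error on undirected graphs. We show by a phase count that one-way links make integrators useless for this purpose. The contributions are the following.
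\begin{enumerate}[1)]
\item Exactness, freedom from initialization, exponential convergence and stability on all directed rings are incompatible (Theorem~\ref{thm:lower}). Any three of them are compatible (Remark~\ref{rem:escape}).
\item With $J$ price-sized messages, the optimal error has order $\eps^J$ (Theorem~\ref{thm:sharp}). In particular, the algorithm of \citet{LZCH19} is order-optimal for its message size. For every $J$ we give an algorithm of accuracy $O(\eps^J)$ for the general constrained problem, convergent for all $\eps>0$ (Theorems~\ref{thm:sub} and~\ref{thm:conv}).
\item The two costs of the exact PI designs, an auxiliary message and a gain tuned to the Laplacian spectrum, are necessary (Theorem~\ref{thm:exact}).
\end{enumerate}

\section{Preliminaries}

This section collects notation and standard facts on graphs and monotone maps.

The Euclidean norm and its operator norm are written $\|\cdot\|$, and $\bm 1$ is the all-ones vector. For $\bm y=\col(y_1,\dots,y_N)$ with blocks of equal size, let $\bar y=\frac1N\sum_iy_i$ and $\bm y^\perp=\bm y-\bm 1\otimes\bar y$.

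A \emph{network} $\G$ is a strongly connected digraph on $N\ge2$ nodes with weights $a_{ij}\ge0$ satisfying $\sum_ja_{ij}=\sum_ja_{ji}$. Node $i$ hears node $j$ when $a_{ij}>0$. The Laplacian is given by $(Ly)_i=\sum_ja_{ij}(y_i-y_j)$, and $\bm L=L\otimes I$. We have $L\bm 1=L^T\bm 1=0$ and
\[
\bm y^T\bm L\bm y\ge\sigma\|\bm y^\perp\|^2,
\]
where the \emph{connectivity} $\sigma>0$ is the second smallest eigenvalue of $(L+L^T)/2$. Nonzero eigenvalues of $L$ have real part at least $\sigma$. In the \emph{directed ring} $\mathcal C_N$, node $i$ hears only node $i-1$ modulo $N$, with weight one. Its Laplacian is normal, with eigenvalues $1-\omega^j$, where $\omega=e^{2\pi\mathrm i/N}$.

Let $C$ be a closed convex set with normal cone $\mathcal N_C$, and let $G$ be continuous and monotone on $C$. The set $\SOL(C,G)$ consists of all $z\in C$ with $(z'-z)^TG(z)\ge0$ for every $z'\in C$. We use three known facts.
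\begin{enumerate}[(F1)]
\item If $(z-\tilde z)^TG(z)\to+\infty$ as $\|z\|\to\infty$ in $C$, for some $\tilde z\in C$, then $\SOL(C,G)$ is nonempty, compact and convex \citep[Chapter~2]{FP03}.
\item For a continuous input $d$ and $z(0)\in C$, the inclusion $\dot z\in d(t)-G(z)-\mathcal N_C(z)$ has a unique locally absolutely continuous solution on $[0,\infty)$. Two solutions satisfy $\|z(t)-z'(t)\|\le\|z(0)-z'(0)\|+\int_0^t\|d-d'\|$ \citep[Chapter~III]{Bre73}. For $d=0$, the equilibria form $\SOL(C,G)$.
\item At a Lyapunov stable equilibrium of a $C^1$ vector field, the Jacobian has no eigenvalue with positive real part \citep[Theorem~4.7]{Kha02}.
\end{enumerate}

\section{Formulation and algorithm}

We state the problem, describe the protocols to which the lower bounds apply, and present the algorithm.

\subsection{Problem formulation}

Agent $i$ chooses $x_i\in\Omega_i\subset\R^{n_i}$, pays $f_i(x_i)$, and uses the resources $g_i(x_i)\in\R^p$. With $\bm x=\col(x_1,\dots,x_N)$ and $\bm\Omega=\prod_i\Omega_i$, the problem is
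\begin{equation}\label{eq:problem}
\min_{\bm x\in\bm\Omega}\ f(\bm x)\triangleq\sum_if_i(x_i)\quad\text{s.t.}\quad g(\bm x)\triangleq\sum_ig_i(x_i)\le0 .
\end{equation}

\begin{assumption}\label{ass}
The agents communicate over a network $\G$, and the following hold.
\begin{itemize}
\item Each $\Omega_i$ is closed and convex, and $f_i,g_i$ are $C^1$ near $\Omega_i$.
\item On $\Omega_i$, the cost $f_i$ is $\mu_f$-strongly convex, and $g_i$ is componentwise convex and $\kappa_g$-Lipschitz, with $\mu_f,\kappa_g>0$.
\item Some $\tilde{\bm x}\in\bm\Omega$ satisfies $g(\tilde{\bm x})<0$.
\end{itemize}
\end{assumption}

Problem \eqref{eq:problem} then has a unique solution $\bm x^*$ and a multiplier $\lambda^*\in\R^p_+$. The lower bounds use only the dispatch problems
\begin{equation}\label{eq:test}
\Omega_i=\R^p,\qquad f_i(x_i)=\tfrac12\|x_i\|^2,\qquad g_i(x_i)=b_i-x_i,
\end{equation}
with demands $b_i$ near a fixed vector $b^\circ>0$. Their solution is $\bm x^*(\bm b)=\bm 1\otimes\bar b$. The lower bounds therefore apply equally to average consensus and to minimizing $\sum_i\|x-b_i\|^2$.

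\subsection{Distributed protocols}

A \emph{protocol with $k$ signals}, restricted to the problems \eqref{eq:test}, has the form
\begin{equation}\label{eq:protocol}
\begin{aligned}
m_i&=H(\xi_i,b_i)\in\R^k,\qquad& e_i&=\textstyle\sum_ja_{ij}(m_j-m_i),\\
\dot\xi_i&=F(\xi_i,e_i,b_i),& x_i&=X(\xi_i,e_i,b_i).
\end{aligned}
\end{equation}
The dimension $n$ of the state $\xi_i$ is arbitrary. On a directed ring the form of $e_i$ is no restriction, since the agent recovers all that it hears as $m_{i-1}=m_i+e_i$.

If all agents have demand $b^\circ$ and start from the same state, they stay equal and $e_i=0$. For a convergent protocol they approach a point $\xi^\circ$ with $F(\xi^\circ,0,b^\circ)=0$. We fix one such point and assume that $F$, $H$ and $X$ are $C^1$ near it. Nothing is assumed elsewhere, so projections that are inactive there are allowed. For $\bm b^\circ=\bm 1\otimes b^\circ$, the state $\bm\xi^\circ=\bm 1\otimes\xi^\circ$ is an equilibrium on every network.

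\begin{definition}
The protocol is \emph{regular on $\G$} if there are $K,\gamma>0$ such that the following hold whenever $\delta=\|\bm\xi(0)-\bm\xi^\circ\|+\|\bm b-\bm b^\circ\|$ is small enough.
\begin{itemize}
\item (Exponential convergence) The state has a limit, and $\|\bm\xi(t)-\bm\xi(\infty)\|\le K\delta e^{-\gamma t}$.
\item (Freedom from initialization) The limit allocation is a function $\bm x^\infty(\bm b)$ of the demands alone.
\end{itemize}
It is \emph{scalable} if $\bm\xi^\circ$ is Lyapunov stable, for $\bm b=\bm b^\circ$, on infinitely many rings $\mathcal C_N$.
\end{definition}

The limit state may depend on $\bm\xi(0)$, as it does for PI dynamics. Scalability asks for no uniformity in $N$. The \emph{error} of a regular protocol is
\[
E(\G)\triangleq\|D\bm x^\infty(\bm b^\circ)-D\bm x^*(\bm b^\circ)\| ,
\]
where the first derivative exists by Lemma~\ref{lem:lin} below. Thus the largest value of $\|\bm x^\infty(\bm b)-\bm x^*(\bm b)\|$ over $\|\bm b-\bm b^\circ\|\le\delta$ is at least $(E(\G)-o(1))\delta$. We call the protocol \emph{exact on $\G$} if it is regular on $\G$ and $E(\G)=0$. This includes every regular protocol that reaches the optimum.

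We also need a measure of gain that is unaffected by a change of time unit. Let $A=\partial_\xi F$, $B=\partial_eF$ and $C=\partial_\xi H$ at the fixed point. Then $Ce^{At}B$ is the response of an agent's message to an impulse in what it hears.

\begin{definition}\label{def:gain}
The protocol has \emph{relative gain at most $\chi$}, where $\chi>0$, if there are a matrix $R$ and a rate $\gamma>0$ with
\[
\|R\|\le\chi\gamma,\qquad\|Ce^{At}B-R\|\le\chi\gamma e^{-\gamma t}\quad(t\ge0).
\]
\end{definition}

For a regular protocol one may take $\chi\ge(K+1)\|B\|\|C\|/\gamma$, again by Lemma~\ref{lem:lin}. So $\chi$ compares coupling strength with convergence rate, and plays the role of $1/\eps$.

\subsection{Distributed algorithm}

Fix $\eps>0$ and a number of stages $J\ge1$.

\begin{algo}[for each agent $i$ and each $\ell=1,\dots,J$]\label{alg}\mbox{}\\
\textbf{Initialization}: any $x_i^\ell(0)\in\Omega_i$ and $\lambda_i^\ell(0)\in\R^p_+$.\\
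\textbf{Update flows}:
\[
\left\{\begin{aligned}
\dot x_i^\ell&\in-\nabla f_i(x_i^\ell)-\nabla g_i(x_i^\ell)\lambda_i^\ell-\mathcal N_{\Omega_i}(x_i^\ell),\\
\dot\lambda_i^\ell&\in g_i(x_i^\ell)-\frac1\eps\sum_{l=1}^{\ell}\sum_ja_{ij}(\lambda_i^l-\lambda_j^l)-\mathcal N_{\R^p_+}(\lambda_i^\ell).
\end{aligned}\right.
\]
\textbf{Output}: $x_i^J$.
\end{algo}

Each agent broadcasts $\lambda_i^1,\dots,\lambda_i^J$, so $k=Jp$. Put $\bm z=\col(\bm x,\bm\lambda)$ and $\bm\Lambda=\bm\Omega\times\R_+^{pN}$. Let $\bm u(\bm x)$ and $\bm v(\bm x,\bm\lambda)$ stack the vectors $g_i(x_i)$ and $\nabla g_i(x_i)\lambda_i$. For $\bm y\in\mathcal Y\triangleq\{\bm y\in\R^{pN}\mid\bar y=0\}$ define
\[
\bm G_{\bm y}(\bm z)=\bm\Phi(\bm z)+\begin{bmatrix}0\\ \bm y+\eps^{-1}\bm L\bm\lambda\end{bmatrix},\qquad
\bm\Phi(\bm z)=\begin{bmatrix}\nabla f(\bm x)+\bm v(\bm x,\bm\lambda)\\-\bm u(\bm x)\end{bmatrix}.
\]
With $\bm y^0=0$, the algorithm is the cascade
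\begin{equation}\label{eq:cascade}
\dot{\bm z}^\ell\in-\bm G_{\bm y^{\ell-1}}(\bm z^\ell)-\mathcal N_{\bm\Lambda}(\bm z^\ell),\qquad\bm y^\ell=\bm y^{\ell-1}+\eps^{-1}\bm L\bm\lambda^\ell .
\end{equation}

\begin{remark}
The first stage is the algorithm of \citet{LZCH19}, written with normal cones; the two have the same equilibria. The passage from $\bm y^{\ell-1}$ to $\bm y^\ell$ is modeled on the method of multipliers. For plain averaging, cascades of leaky consensus filters were proposed by \citet{FG19}. No stage feeds back into an earlier one, which is why no tuning is needed.
\end{remark}

\section{Algorithm analysis}

We treat existence, sub-optimality and convergence in turn. Throughout this section Assumption~\ref{ass} holds and $\eps>0$ is arbitrary.

\subsection{Existence}

For $\bm\lambda\ge0$, convexity gives $(\bm x-\bm x')^T\bm v(\bm x,\bm\lambda)\ge\bm\lambda^T(\bm u(\bm x)-\bm u(\bm x'))$. Adding the same inequality with $\bm z$ and $\bm z'$ exchanged, we obtain on $\bm\Lambda$
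\begin{align}
(\bm z-\bm z')^T(\bm\Phi(\bm z)-\bm\Phi(\bm z'))&\ge\mu_f\|\bm x-\bm x'\|^2,\label{eq:mono0}\\
(\bm z-\bm z')^T(\bm G_{\bm y}(\bm z)-\bm G_{\bm y}(\bm z'))&\ge\mu_f\|\bm x-\bm x'\|^2+\tfrac\sigma\eps\|(\bm\lambda-\bm\lambda')^\perp\|^2.\label{eq:mono}
\end{align}

\begin{lemma}\label{lem:exist}
For $\bm y\in\mathcal Y$, the set $\mathcal S(\bm y)=\SOL(\bm\Lambda,\bm G_{\bm y})$ is nonempty, compact and convex. All its points have the same $\bm x$ and the same $\bm y^+\triangleq\bm y+\eps^{-1}\bm L\bm\lambda$. Moreover, $\bm y^+\in\mathcal Y$ and $\bm y^+\ge\bm u(\bm x)$.
\end{lemma}

\begin{proof}
For $\tilde{\bm z}=\col(\tilde{\bm x},0)$, convexity and $\bar y=0$ give
\[
(\bm z-\tilde{\bm z})^T\bm G_{\bm y}(\bm z)\ge(\bm x-\tilde{\bm x})^T\nabla f(\bm x)-\bar\lambda^Tg(\tilde{\bm x})+(\bm\lambda^\perp)^T(\bm y-\bm u(\tilde{\bm x}))+\tfrac\sigma\eps\|\bm\lambda^\perp\|^2 .
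\]
The right side tends to $+\infty$ with $\|\bm z\|$, because $f$ is strongly convex, $\bar\lambda\ge0$ and $g(\tilde{\bm x})<0$. So (F1) applies. For two solutions the left side of \eqref{eq:mono} is nonpositive, hence they share $\bm x$ and $\bm\lambda^\perp$. Weight balance gives $\bm y^+\in\mathcal Y$. Finally, $\bm\lambda$ can be increased freely within $\bm\Lambda$, so the second block $\bm y^+-\bm u(\bm x)$ of $\bm G_{\bm y}$ is nonnegative at a solution.
\end{proof}

Set $\bm y_\eps^0=0$, and let $(\bm x_\eps^\ell,\bm y_\eps^\ell)$ be the pair $(\bm x,\bm y^+)$ that Lemma~\ref{lem:exist} assigns to $\bm y_\eps^{\ell-1}$. The equilibria of \eqref{eq:cascade} form the set $\prod_\ell\mathcal S(\bm y_\eps^{\ell-1})$.

\subsection{Sub-optimality}

Each stage gains one power of $\eps$.

\begin{theorem}\label{thm:sub}
The allocation $\bm x_\eps^J$ is feasible for \eqref{eq:problem}, and
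\[
\|\bm x_\eps^J-\bm x^*\|\le\frac{\|\bm u(\bm x^*)\|}{\sqrt N\kappa_g}\Big(\frac{N\kappa_g^2}{\mu_f\sigma}\,\eps\Big)^J .
\]
\end{theorem}

\begin{proof}
Summing $\bm u(\bm x_\eps^J)\le\bm y_\eps^J$ over the agents gives feasibility. Let
\[
\mathcal Y^*=\{\bm y\in\mathcal Y\mid\bm y\ge\bm u(\bm x^*)\},\qquad\delta(\bm y)=\dist(\bm y,\mathcal Y^*).
\]
Since $\bm u(\bm x^*)^\perp\in\mathcal Y^*$, we have $\delta(0)\le\|\bm u(\bm x^*)\|$. The optimality conditions show that $\bm z^*=\col(\bm x^*,\bm 1\otimes\lambda^*)$ lies in $\mathcal S(\bm y^*)$ for every $\bm y^*\in\mathcal Y^*$, because $(\bm 1\otimes\lambda^*)^T(\bm y^*-\bm u(\bm x^*))=-\lambda^{*T}g(\bm x^*)=0$.

Take $\bm y\in\mathcal Y$ and $\bm z\in\mathcal S(\bm y)$. Adding the variational inequalities for $\bm z$ and $\bm z^*$ and using \eqref{eq:mono0} gives, for every $\bm y^*\in\mathcal Y^*$,
\[
\mu_f\|\bm x-\bm x^*\|^2\le(\bm\lambda^\perp)^T(\bm y^*-\bm y^+)\le(\bm\lambda^\perp)^T(\bm y^*-\bm y)-\tfrac\sigma\eps\|\bm\lambda^\perp\|^2 .
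\]
Choose $\bm y^*$ nearest to $\bm y$, and then nearest to $\bm y^+$. This yields
\begin{equation}\label{eq:two}
\|\bm\lambda^\perp\|\le\tfrac\eps\sigma\,\delta(\bm y),\qquad\mu_f\|\bm x-\bm x^*\|^2\le\|\bm\lambda^\perp\|\,\delta(\bm y^+).
\end{equation}

We next bound $\delta(\bm y^+)$. Fix one resource, and let $a\in\R^N$ list the corresponding entries of $\bm y^+-\bm u(\bm x^*)$, with positive and negative parts $a_\pm$. Since $\bm 1^Ta\ge0$, at most $N-1$ entries are negative, and some $\vartheta\in[0,1]$ satisfies $\bm 1^T(\vartheta a_+)=\bm 1^Ta$. Then $(1-\vartheta)\|a_+\|\le\bm 1^Ta_-\le\sqrt{N-1}\|a_-\|$, so $\|a-\vartheta a_+\|^2\le N\|a_-\|^2$. Replacing $a$ by $\vartheta a_+$ for every resource moves $\bm y^+$ into $\mathcal Y^*$. As $\bm y^+\ge\bm u(\bm x)$, it follows that
\[
\delta(\bm y^+)\le\sqrt N\|\bm u(\bm x)-\bm u(\bm x^*)\|\le\sqrt N\kappa_g\|\bm x-\bm x^*\| .
\]
Combining this with \eqref{eq:two} gives
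\[
\delta(\bm y^+)\le\sqrt N\kappa_g\|\bm x-\bm x^*\|\le\frac{N\kappa_g^2\eps}{\mu_f\sigma}\,\delta(\bm y).
\]
Apply this estimate $J$ times, starting from $\bm y=0$.
\end{proof}

\subsection{Convergence}

\begin{lemma}\label{lem:cics}
Let $\bm y(t)$ be continuous with limit $\bm y\in\mathcal Y$. Every solution of $\dot{\bm z}\in-\bm G_{\bm y(t)}(\bm z)-\mathcal N_{\bm\Lambda}(\bm z)$ satisfies $\dist(\bm z(t),\mathcal S(\bm y))\to0$.
\end{lemma}

\begin{proof}
First let $\bm y(t)\equiv\bm y$, and denote the flow by $S_t$. It is nonexpansive by (F2). Fix $\bm z'\in\mathcal S(\bm y)$. The limit set of a trajectory is nonempty, compact and forward invariant, and lies on a sphere centered at $\bm z'$. By \eqref{eq:mono}, a trajectory inside this set has $\bm x=\bm x'$ and $\bm L\bm\lambda=\bm L\bm\lambda'$. Along it, the second block of $\bm G_{\bm y}$ is the constant $\bm y^+-\bm u(\bm x')\ge0$. Each entry of $\bm\lambda$ is therefore nonincreasing while it is positive, and so converges. Hence the limit set contains an equilibrium. By nonexpansiveness, the original trajectory converges to that equilibrium.

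Write $D(\bm z)=\dist(\bm z,\mathcal S(\bm y))$ and fix $\delta>0$. The continuous functions $D\circ S_t$ decrease to zero. By Dini's theorem, there is $t_0>0$ with $D(S_{t_0}\bm z)\le\delta$ on the compact set $\{\bm z\in\bm\Lambda\mid D(\bm z)\le2\delta\}$. Any other $\bm z\in\bm\Lambda$ is within $D(\bm z)-2\delta$ of this set. Thus
\[
D(S_{t_0}\bm z)\le\max\{\delta,\,D(\bm z)-\delta\},\qquad\bm z\in\bm\Lambda .
\]
For a converging input and all large $t$, (F2) gives $\|\bm z(t+t')-S_{t'}\bm z(t)\|\le\delta/2$ for $0\le t'\le t_0$. Therefore $\limsup_{t\to\infty}D(\bm z(t))\le2\delta$, and $\delta$ was arbitrary.
\end{proof}

\begin{theorem}\label{thm:conv}
For every $\eps>0$ and every initial condition, Algorithm~\ref{alg} has a unique solution. It is bounded, and $\bm x^J(t)\to\bm x_\eps^J$.
\end{theorem}

\begin{proof}
Suppose that $\bm y^{\ell-1}(t)$ is continuous and tends to $\bm y_\eps^{\ell-1}$, as is true for $\ell=1$. By (F2) and Lemma~\ref{lem:cics}, stage $\ell$ has a unique solution, which approaches the compact set $\mathcal S(\bm y_\eps^{\ell-1})$. Lemma~\ref{lem:exist} gives $\bm x^\ell(t)\to\bm x_\eps^\ell$ and $\bm y^\ell(t)\to\bm y_\eps^\ell$. The claim follows by induction.
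\end{proof}

\section{Limitation analysis}

We now turn to an arbitrary protocol \eqref{eq:protocol}. We express its error through two polynomials, show that stability keeps the zeros of one of them away from the origin, and deduce the lower bounds.

\subsection{Linearization}

Let $\zeta$ and $\beta$ be the deviations of one agent's state and demand. Writing $m$ and $x$ for deviations as well, the linearized agent is
\[
\dot\zeta=A\zeta+Be+B_0\beta,\qquad m=C\zeta+D_0\beta,\qquad x=C_1\zeta+D_1e+D_2\beta .
\]
Name its four transfer matrices by
\[
m=W(s)e+Q(s)\beta,\qquad x=U(s)e+V(s)\beta ,
\]
so that $W(s)=C(sI-A)^{-1}B$. Along an eigenvector of $L$ with eigenvalue $\nu$ we have $e=-\nu m$. The state matrix becomes $A-\nu BC$, and the transfer matrix from $\beta$ to $x$ becomes
\[
T(s,\nu)=V(s)-\nu U(s)(I+\nu W(s))^{-1}Q(s).
\]

\begin{lemma}\label{lem:lin}
If the protocol is regular on $\G$, then the following hold.
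\begin{enumerate}[1)]
\item $\bm x^\infty$ is differentiable at $\bm b^\circ$, and $\|e^{At}-\Pi\|\le Ke^{-\gamma t}$ for some matrix $\Pi$.
\item $Q$, $U$ and $V$ are analytic at $s=0$, and $W$ has at most a simple pole there.
\item $\|V(0)-I\|\le E(\G)$. For each eigenvalue $\nu\ne0$ of $L$, the limit $T(\nu)=\lim_{s\to0}T(s,\nu)$ exists and $\|T(\nu)\|\le E(\G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Perturb the initial state and the demands by a total amount $\delta$, and let $\bm\zeta(t)$ solve the linearized network. For fixed $t$, $\bm\xi(t)-\bm\xi^\circ=\bm\zeta(t)+o(\delta)$. Scaling the perturbation to zero gives $\|\bm\zeta(t)-\bm\zeta(t')\|\le K\delta(e^{-\gamma t}+e^{-\gamma t'})$. So $\bm\zeta$ converges, with $\|\bm\zeta(t)-\bm\zeta(\infty)\|\le K\delta e^{-\gamma t}$. For each fixed $t$,
\[
\|\bm\xi(\infty)-\bm\xi^\circ-\bm\zeta(\infty)\|\le2K\delta e^{-\gamma t}+o(\delta),
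\]
and hence the left side is $o(\delta)$. The limit allocation is thus differentiable at the nominal point, and its differential is the limit of the linearized output. In particular, that limit does not depend on $\bm\zeta(0)$.

Perturb all agents equally, so that $e=0$. Taking $\beta=0$ gives the bound on $e^{At}$, which completes 1), and also gives $C_1\Pi=0$. Since $\Pi A=0$, we have $\Pi\dot\zeta=\Pi B_0\beta$, so convergence forces $\Pi B_0=0$. Now 2) follows because $(sI-A)^{-1}-\Pi/s$ is analytic at zero. Moreover, $D\bm x^\infty$ maps $\bm 1\otimes\beta$ to $\bm 1\otimes V(0)\beta$, whereas $D\bm x^*$ fixes this vector.

Let $L\phi=\nu\phi$ with $\nu\ne0$ and $\phi\ne0$. Then $\bm 1^T\phi=0$, so $D\bm x^*$ annihilates $\phi\otimes\beta$. The linearized output converges, so by the final value theorem $T(\nu)$ exists and $D\bm x^\infty$ maps $\phi\otimes\beta$ to $\phi\otimes T(\nu)\beta$. A real matrix has the same norm over $\mathbb C$, which gives 3).
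\end{proof}

If the relative gain is at most $\chi$, with rate $\gamma$ as in Definition~\ref{def:gain}, then
\begin{equation}\label{eq:Wbound}
W(s)=\frac Rs+\int_0^\infty e^{-st}(Ce^{At}B-R)\,dt,\qquad\|W(s)\|\le4\chi\ \text{ on }|s|=\gamma/2,
\end{equation}
and the integral is analytic for $\re s>-\gamma$. We shall also use the identity
\begin{equation}\label{eq:char}
\det(I+\nu W(s))=\frac{\det(sI-A+\nu BC)}{\det(sI-A)},\qquad\re s>0 .
\end{equation}

\begin{lemma}\label{lem:det}
If the protocol is regular on $\G$, there are an integer $r\in[0,k]$ and polynomials $d\not\equiv0$ and $h$, of degree at most $k-r$, such that
\begin{enumerate}[1)]
\item $\lim_{s\to0}s^r\det(I+\nu W(s))=\nu^rd(\nu)$ for all $\nu\in\mathbb C$;
\item $h(0)=d(0)\det V(0)$;
\item $h(\nu)=d(\nu)\det T(\nu)$ for each eigenvalue $\nu\ne0$ of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand in powers of $\nu$:
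\[
\det(I+\nu W)=\sum_{j=0}^k\alpha_j(s)\nu^j,\qquad
\Xi(s,\nu)\triangleq\det\begin{bmatrix}I+\nu W&Q\\ \nu U&V\end{bmatrix}=\sum_{j=0}^k\tilde\alpha_j(s)\nu^j .
\]
Put $\nu=ts$ and let $s\to0$. By Lemma~\ref{lem:lin}, the two determinants tend to $\det(I+tR)$ and $\det(I+tR)\det V(0)$, where $R$ is the residue of $W$. Hence $\alpha_j$ and $\tilde\alpha_j$ have poles of order at most $j$ at zero, and
\begin{equation}\label{eq:lead}
\lim_{s\to0}s^j\tilde\alpha_j(s)=\det V(0)\,\lim_{s\to0}s^j\alpha_j(s).
\end{equation}
Let $r$ be the largest pole order among the $\alpha_j$, with $r=0$ if there is no pole; note that $\alpha_0=1$. In the Laurent series of either determinant, only terms with $j\ge r$ contribute to the coefficient of $s^{-r}$. Write these two coefficients as $\nu^rd(\nu)$ and $\nu^rh(\nu)$. Then $d\not\equiv0$ and 1) holds, while 2) is \eqref{eq:lead} for $j=r$. Schur's formula gives $\Xi=\det(I+\nu W)\det T(s,\nu)$. Multiplying by $s^r$ and letting $s\to0$ proves 3).
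\end{proof}

\subsection{Phase count}

The integer $r$ counts the integrators that act through the network. The next lemma says that each of them can supply a phase of at most $\pi$ without destroying stability.

\begin{lemma}\label{lem:phase}
Let $Z(s)$ be a $k\times k$ rational matrix, analytic on $0<|s|\le\rho$, with $\|Z(s)\|\le1/(3k\tau)$ on $|s|=\rho$. Let $0\le\eta_0<\eta<\tau$, and suppose that
\[
\det(I+wZ(s))\ne0\quad\text{whenever }\re s>0\text{ and }\re w>\eta_0 .
\]
Suppose also that $P(w)=\lim_{s\to0}s^r\det(I+wZ(s))$ is a nonzero polynomial, for an integer $r\ge0$. Then the angles subtended at the zeros of $P$ by the chord
\[
\Gamma_\eta=\{w\mid\re w=\eta,\ |w|\le\tau\},
\]
counted with multiplicity, have sum at most $r\pi+1$.
\end{lemma}

\begin{proof}
Let $s\downarrow0$. By Hurwitz's theorem, all zeros of $P$ satisfy $\re w\le\eta_0$. They lie to the left of $\Gamma_\eta$, so the sum of the angles equals the increase of $\arg P$ as $w$ moves up the chord. We bound this increase.

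Fix $w\in\Gamma_\eta$. The function $\Delta(s)=s^r\det(I+wZ(s))$ is analytic on $|s|\le\rho$, and $\Delta(0)=P(w)\ne0$. On $|s|=\rho$, define $\psi(s)=\tr\log(I+wZ(s))$ by the power series. Then
\[
\Delta(s)=s^re^{\psi(s)},\qquad|\psi(s)|\le k\sum_{j\ge1}(3k)^{-j}\le\tfrac12 .
\]
By the argument principle, $\Delta$ has exactly $r$ zeros $s_1,\dots,s_r$ in $|s|<\rho$. They are nonzero, and $\re s_j\le0$ by hypothesis. Write $\Delta(s)=e^{\varphi(s)}\prod_j(s-s_j)$ with $\varphi$ analytic on the closed disc. On the circle,
\[
\varphi(s)=\psi(s)-\sum_j\log(1-s_j/s)
\]
up to a constant multiple of $2\pi\mathrm i$, and each logarithm has mean zero. Let $\bar\psi(w)$ be the mean of $\psi$ over the circle. The mean value property of $\varphi$ gives
\[
P(w)=e^{\bar\psi(w)}\prod_{j=1}^r(-s_j).
\]
The multiset $\{s_j\}$ depends continuously on $w$, and the principal argument is continuous on the closed right half-plane without the origin. So $\im\bar\psi(w)+\sum_j\Arg(-s_j)$ is a continuous argument of $P$ on $\Gamma_\eta$. Its absolute value is at most $(1+r\pi)/2$, which proves the claim.
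\end{proof}

\begin{remark}
The order of vanishing of $P$ at the origin can also be controlled through the local theory of stable polynomials in two variables; see \citet{Kne15}. We need the quantitative form above to exclude nearby zeros as well.
\end{remark}

\subsection{Unavoidable sub-optimality}

For distinct nonzero numbers $\nu_1,\dots,\nu_{k+1}$, define
\[
\ell_j=\prod_{l\ne j}\frac{\nu_l}{\nu_l-\nu_j},\qquad\Theta=\sum_j|\ell_j|,\qquad\nu_{\max}=\max_j|\nu_j| .
\]
By Lagrange interpolation, $h(0)=\sum_j\ell_jh(\nu_j)$ for every polynomial $h$ of degree at most $k$. In particular, $\Theta\ge1$. Our main result is the following.

\begin{theorem}\label{thm:lower}
Let the Laplacian of $\G$ have distinct nonzero eigenvalues $\nu_1,\dots,\nu_{k+1}$. Every scalable protocol with $k$ signals and relative gain at most $\chi$ that is regular on $\G$ satisfies
\begin{equation}\label{eq:lower}
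E(\G)\ge\tfrac12\,\Theta^{-1/p}\big(1+3k(1+8\chi)\nu_{\max}\big)^{-k/p}.
\end{equation}
In particular, a protocol with $k$ signals that is exact on $\G$, for instance on one ring $\mathcal C_N$ with $N\ge k+2$, has $\bm\xi^\circ$ unstable on all sufficiently long directed rings.
\end{theorem}

\begin{proof}
We first extend stability from the rings to a disc. Let $A_\nu=A-\nu BC$. By scalability and (F3), $A_\nu$ has no eigenvalue with positive real part for a dense set of $\nu$ on the circle $|1-\nu|=1$. By continuity, this holds on the whole circle. For each integer $j\ge0$, the entire function $\nu\mapsto\tr e^{jA_\nu}$ is then bounded by $n$ on the circle, and hence inside it. For $|1-\nu|\le1$, the series $\sum_jt^j\tr e^{jA_\nu}$ thus converges when $|t|<1$. Near $t=0$ its sum is $\sum_s(1-te^s)^{-1}$, taken over the eigenvalues $s$ of $A_\nu$, so $|e^s|\le1$ for all of them. By \eqref{eq:char},
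\begin{equation}\label{eq:disc}
\det(I+\nu W(s))\ne0\quad\text{for }\re s>0,\ |1-\nu|\le1 .
\end{equation}

Let $r,d,h$ be as in Lemma~\ref{lem:det}, and put $\tau=1/(3k(1+8\chi))$. We claim that
\begin{equation}\label{eq:free}
d(\nu)\ne0\quad\text{for }|\nu|\le\tau .
\end{equation}
Set $Z=I+2W$ and $\nu=2w/(1+w)$. Then $\det(I+wZ)=(1+w)^k\det(I+\nu W)$, and $\re w>0$ implies $|1-\nu|<1$. By \eqref{eq:Wbound} and \eqref{eq:disc}, Lemma~\ref{lem:phase} applies with $\rho=\gamma/2$, $\eta_0=0$ and
\[
P(w)=(2w)^r(1+w)^{k-r}\,d\Big(\frac{2w}{1+w}\Big).
\]
Suppose that $d(\nu_0)=0$ with $|\nu_0|\le\tau$. Besides $r$ zeros at the origin, $P$ then has a further zero $w_0=\nu_0/(2-\nu_0)$, and $|w_0|<\tau$. As $\eta\downarrow0$, the angle subtended by $\Gamma_\eta$ at the origin tends to $\pi$. For small $\eta$, the point $w_0$ lies inside the circle with diameter $\Gamma_\eta$, so the angle at $w_0$ exceeds $\pi/2$. Lemma~\ref{lem:phase} now gives $r\pi+\pi/2\le r\pi+1$, which is false. This proves \eqref{eq:free}.

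Factoring $d$ and using \eqref{eq:free}, we get $d(0)\ne0$ and $|d(\nu)/d(0)|\le(1+|\nu|/\tau)^k$. Lemmas~\ref{lem:lin} and~\ref{lem:det} then give
\[
|\det V(0)|=\Big|\sum_j\ell_j\frac{d(\nu_j)}{d(0)}\det T(\nu_j)\Big|\le\Theta\,(1+\nu_{\max}/\tau)^k\,E(\G)^p .
\]
If $E(\G)\le1/2$, then $|\det V(0)|\ge2^{-p}$ and \eqref{eq:lower} follows. Otherwise \eqref{eq:lower} is immediate. Finally, an exact protocol has finite relative gain and violates \eqref{eq:lower}, so it is not scalable.
\end{proof}

Let $E^*(\G,k,\chi)$ be the infimum of $E(\G)$ over all scalable protocols that are regular on $\G$, use $k$ signals and have relative gain at most $\chi$.

\begin{theorem}\label{thm:sharp}
Let $k=Jp$ and $\chi\ge1$. There are $c_1,c_2>0$, depending only on $k$, such that
\[
c_1\min\{1,N/\chi\}^J\le E^*(\mathcal C_N,k,\chi)\le c_2\min\{1,N/\chi\}^J\qquad\text{for all }N\ge k+2 .
\]
On any fixed network with more than $k$ distinct nonzero Laplacian eigenvalues, $E^*(\G,k,\chi)$ lies between two positive constant multiples of $\chi^{-J}$. Algorithm~\ref{alg} with $\eps=3J/\chi$ attains both upper bounds.
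\end{theorem}

\begin{proof}
The lower bound for a fixed network is \eqref{eq:lower}. On $\mathcal C_N$ take $\nu_j=1-\omega^j$ for $1\le j\le k+1$. Then $\nu_{\max}\le2\pi(k+1)/N$, and
\[
|\ell_j|=\frac{\prod_{l=1}^{k+1}|1-\omega^l|}{\prod_{l=1}^{j}|1-\omega^l|\ \prod_{l=1}^{k+1-j}|1-\omega^l|}.
\]
This is the modulus of a Gaussian binomial coefficient, a polynomial in $\omega$ whose coefficients are nonnegative and sum to $\binom{k+1}j$. So $\Theta\le2^{k+1}$, and \eqref{eq:lower} gives the lower bound for rings.

For the upper bounds, apply Algorithm~\ref{alg} to \eqref{eq:test}. Near $x_i^\ell=\lambda_i^\ell=b^\circ$ it is the linear protocol
\[
\dot x_i^\ell=\lambda_i^\ell-x_i^\ell,\qquad\dot\lambda_i^\ell=b_i-x_i^\ell+\eps^{-1}(e_i^1+\dots+e_i^\ell),\qquad m_i^\ell=\lambda_i^\ell .
\]
On any network its eigenvalues satisfy $s+\nu/\eps+1/(s+1)=0$ for some Laplacian eigenvalue $\nu$. This forces $\re s<0$, so the protocol is regular and scalable. Moreover, $Ce^{At}B=\eps^{-1}\theta(t)\,\Sigma\otimes I_p$, where $\Sigma$ is the $J\times J$ lower triangular matrix of ones and
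\[
\theta(t)=e^{-t/2}\big(\cos\tfrac{\sqrt3t}2+\tfrac1{\sqrt3}\sin\tfrac{\sqrt3t}2\big).
\]
Taking $R=0$ and $\gamma=1/2$ shows that the relative gain is at most $3J/\eps=\chi$. At equilibrium, $(I+\bm L/\eps)\bm x^\ell=\bm x^{\ell-1}$ with $\bm x^0=\bm b$, so
\begin{equation}\label{eq:closed}
\bm x^\infty(\bm b)-\bm x^*(\bm b)=(I+\bm L/\eps)^{-J}\bm b^\perp .
\end{equation}
Hence $E(\G)\le(1+\sigma/\eps)^{-J}$. On $\mathcal C_N$, the Laplacian is normal and its nonzero eigenvalues satisfy $\re\nu>0$ and $|\nu|\ge4/N$. Therefore $E(\mathcal C_N)\le\min\{1,\eps N/4\}^J$.
\end{proof}

\begin{remark}
Near the nominal point of \eqref{eq:test}, the algorithm of \citet{LZCH19} coincides with the case $J=1$. No scalable regular protocol with $p$ signals improves the order of its error, however many internal states it uses. The condition $N\ge k+2$ cannot be relaxed for $p=1$: each agent can relay the demands of itself and its $k-1$ predecessors through stable filters, which is scalable and exact on $\mathcal C_{k+1}$.
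\end{remark}

\subsection{Cost of exactness}

A designer who knows a lower bound on the connectivity may give up scalability. The next theorem determines what exactness then requires.

\begin{theorem}\label{thm:exact}
Let a protocol with $k$ signals and relative gain at most $\chi$ be exact on $\G$, and let $\sigma_0>0$.
\begin{enumerate}[1)]
\item If $L$ has at least two distinct nonzero eigenvalues, then $k\ge2p$.
\item If $L$ has more than $k$ distinct nonzero eigenvalues, and $\bm\xi^\circ$ is Lyapunov stable on every network of connectivity at least $\sigma_0$, then $\chi\ge1/(24k^2\sigma_0)$.
\end{enumerate}
Conversely, for the problems \eqref{eq:test}, some protocol with $2p$ signals and relative gain at most $4/\sigma_0$ is exact on every network of connectivity at least $\sigma_0$ and on every undirected network.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lin}, $V(0)=I$ and $T(\nu)=0$ at all nonzero eigenvalues of $L$.

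1) Suppose that $k<2p$. For each small $s>0$ there is a unit vector $(a,a')\in\R^{2p}$ with $Q(s)a=W(s)Q(s)a'$. Then $Q(a'+\nu a)=(I+\nu W)Qa'$, so
\[
T(s,\nu)(a'+\nu a)=V(s)(a'+\nu a)-\nu U(s)Q(s)a' .
\]
Let $s\to0$ along a sequence on which $(a,a')$ converges. The limit is a unit vector with $a'+\nu(a-U(0)Q(0)a')=0$ for two values of $\nu$. This forces $a'=a=0$, a contradiction.

2) The polynomial $h$ of Lemma~\ref{lem:det} has $k+1$ zeros, so $h\equiv0$ and $d(0)=0$. Thus $P(\nu)=\nu^rd(\nu)$ has at least $r+1$ zeros at the origin, and $r+1\le k$.

Let $L_M$ be the Laplacian of $\mathcal C_M$. For $\alpha,\alpha'\ge0$, the matrix $\sigma_0(I-\bm 1\bm 1^T/M)+\alpha L_M+\alpha'L_M^T$ is the Laplacian of a network of connectivity at least $\sigma_0$. As $\alpha$ and $\alpha'$ vary, its eigenvalues cover the sector $|\arg(\nu-\sigma_0)|\le\pi/2-\pi/M$. Since $M$ is arbitrary, (F3) and \eqref{eq:char} give $\det(I+\nu W(s))\ne0$ for $\re s>0$ and $\re\nu>\sigma_0$.

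Put $\tau=1/(12k\chi)$ and $\eta=\tau/(2k)$. If $\sigma_0<\eta$, then Lemma~\ref{lem:phase} applies with $Z=W$ and $\eta_0=\sigma_0$. The angle at the origin is $\pi-2\arcsin\frac1{2k}\ge\pi-\frac\pi{2k}$. The angles therefore sum to at least $r\pi+\pi/2$, a contradiction. So $\sigma_0\ge\eta=1/(24k^2\chi)$.

For the converse, let $a=1/\sigma_0$ and use the PI estimator
\begin{equation}\label{eq:PI}
\dot{\bm x}=\bm b-\bm x-3a\bm L\bm x-a\bm L\bm q,\qquad\dot{\bm q}=2a\bm L\bm x ,
\end{equation}
with messages $(x_i,q_i)$. Taking $\gamma=1$ shows that its relative gain is at most $4a$. The means obey $\dot{\bar x}=\bar b-\bar x$ and $\dot{\bar q}=0$, and every equilibrium has $\bm x=\bm 1\otimes\bar b$. The other eigenvalues solve $(s+a\nu)(s+2a\nu)+s=0$ for an eigenvalue $\nu\ne0$ of $L$. For real $\nu>0$, both roots are stable. In general, a root with $\re s\ge0$ would satisfy
\[
1=\re\frac1{s+a\nu}-\re\frac2{s+2a\nu}<\frac1{a\re\nu},
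\]
which is impossible when $\re\nu\ge\sigma_0$.
\end{proof}

\begin{remark}\label{rem:escape}
Each of the four requirements in Theorem~\ref{thm:lower} is needed. Algorithm~\ref{alg} lacks only exactness, and \eqref{eq:PI} lacks only scalability. The protocol $\bm x=\bm b+\bm q$, $\dot{\bm q}=-\bm L\bm x$ lacks only freedom from initialization, as it needs $\bar q(0)=0$. The protocol $\bm x=\bm b-\bm L\bm q$, $\dot{\bm q}=\bm x$ lacks only convergence of the state: its messages grow linearly, as in the self-healing methods of \citet{DFL21}.

The word ``exponential'' cannot be dropped either. With entrywise powers, let
\[
\bm w=\bm b-\bm x-\bm L\bm q,\qquad\dot{\bm x}=-\bm L\bm x+\bm w^3,\qquad\dot{\bm q}=\bm w^3 ,
\]
and take $p=1$. Then $\hat{\bm w}=\bm w+\bm x^\perp$ obeys $\dot{\hat{\bm w}}=-(L+\bm 1\bm 1^T/N)\bm w^3$. Near the origin, the derivative of $\frac14\sum_i\hat w_i^4+c\|\bm x^\perp\|^2$ is at most
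\[
-\min\{1,\sigma\}\|\bm w^3\|^2-2c\sigma\|\bm x^\perp\|^2+(2c+o(1))\|\bm x^\perp\|\|\bm w^3\|,
\]
which is negative definite for small $c>0$. Since $\bar q-\bar x$ is constant, on every network the equilibria are stable and nearby states converge, with $\bm x\to\bm x^*$.
\end{remark}

\begin{remark}
The lower bounds also hold for iterations $\xi_i^+=\xi_i+F(\xi_i,e_i,b_i)$. Replace $e^{At}$ by $(I+A)^t$, $e^{jA_\nu}$ by $(I+A_\nu)^j$, and $e^{-\gamma t}$ by $(1-\gamma)^t$ with $\gamma<1$, and read $1+s$ as the shift. The transfer matrices and the bound in \eqref{eq:Wbound} are unchanged, and $|1+s|\le1$ implies $\re s\le0$. The bounds do not cover protocols with a leader or unique identifiers, time-varying gains, or couplings that are nondifferentiable at consensus. For smooth adaptive gains, Theorem~\ref{thm:lower} applies to each choice of $\xi^\circ$ separately: an exact regular equilibrium must be abandoned once the ring is long enough.
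\end{remark}

\section{Numerical example}

On $\mathcal C_N$, formula \eqref{eq:closed} gives the error of Algorithm~\ref{alg} explicitly:
\[
E(\mathcal C_N)=\Big(1+\frac{4(1+\eps)\sin^2(\pi/N)}{\eps^2}\Big)^{-J/2}.
\]
Table~\ref{tab} evaluates it for $N=100$. Extra stages help little when $\eps N$ is large and help greatly when it is small, as Theorem~\ref{thm:sharp} predicts. In contrast, the exact protocol \eqref{eq:PI} has an eigenvalue $s=-2a^2\nu^2+O(\nu^3)$. At $\nu=1-\omega$ its real part is $8\pi^2a^2/N^2+O(N^{-3})$, so every fixed gain fails on long rings.

\begin{table}[ht]
\centering
\caption{Error of Algorithm~\ref{alg} on the directed ring with $100$ agents.}\label{tab}
\medskip
\begin{tabular}{lcccc}
\hline\hline
&$J=1$&$J=2$&$J=3$&$J=4$\\\hline
$\eps=0.1$&$0.84$&$0.70$&$0.58$&$0.49$\\
$\eps=0.01$&$0.16$&$2.4\times10^{-2}$&$3.8\times10^{-3}$&$6.0\times10^{-4}$\\
$\eps=0.001$&$1.6\times10^{-2}$&$2.5\times10^{-4}$&$4.0\times10^{-6}$&$6.4\times10^{-8}$\\
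\hline\hline
\end{tabular}
\end{table}

\section{Conclusions}

For smooth, initialization-free and exponentially convergent protocols run by identical agents, sub-optimality has been shown to be the price of working on digraphs without network information. The best possible order of accuracy equals the number of price vectors exchanged, and a cascade of projected singular perturbations achieves it for the general constrained problem. Exactness requires an auxiliary message and a gain matched to the connectivity. Whether Lipschitz couplings that are nondifferentiable at consensus can escape these limits remains open.

\end{document}
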